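# Gromov-Wasserstein with an Isotropic Marginal: Hidden Convexity and Exact Solutions between Gaussian Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gromov-Wasserstein problem with squared Euclidean distances, with or without entropic regularization. Let one marginal be an isotropic Gaussian, or uniform on a ball or a sphere. Let the other be any distribution of no larger dimension with a finite fourth moment. We prove that this non-convex problem is equivalent to a concave maximization over positive semidefinite matrices, at every regularization level. Between an isotropic Gaussian and an arbitrary Gaussian, in any dimensions, we show that an optimal plan aligns the principal axes and, without regularization, is induced by a map. Finally, we give the exact distance and the essentially unique optimal map for isotropic Gaussians of different dimensions, and for a univariate Gaussian against any Gaussian.

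## 1 Introduction

Optimal transport compares two measures through the cost of moving one onto the other, so it needs them to share a space. The Gromov-Wasserstein (GW) problem (Mémoli, 2011; Sturm, 2023) removes this requirement by comparing distances within each space. The price is non-convexity. The standard solver adds an entropic penalty and repeatedly linearizes the objective (Peyré et al., 2016), and in general it only finds stationary points. A finite-dimensional reformulation is known to be convex when the regularization is large (Rioux et al., 2024).

Exact solutions are scarce, even for Gaussians. Delon et al. (2022) solved the problem among Gaussian couplings, and solved it without that restriction when the two spectra are proportional. Peyré (2025) gives examples in which no Gaussian coupling is optimal. Le et al. (2022) and Dandapanthula et al. (2025) obtained closed forms after replacing distances by inner products, which deletes the fourth-order term of the objective. For squared distances, Sturm (2023) treated two rotation-invariant densities of equal dimension, and Arya et al. (2023) treated two spheres. Nguyen (2026) treats spheres with geodesic distances. For general densities, Dumont et al. (2025) obtain an optimal plan supported on the graphs of two maps.

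**Our contribution.** We keep the squared distances and prove three results.

**1. Hidden convexity.** Between an isotropic Gaussian, a ball or a sphere and an *arbitrary* distribution of no larger dimension, GW is a convex program for every $\varepsilon\ge0$. For $\varepsilon>0$ it has no spurious local minimizers. The theorem of Arya et al. is a special case.

**2. Gaussian measures.** Suppose that one of two Gaussians is isotropic. Then the problem reduces to a concave maximization in $\min(m,n)$ scalars, and for $\varepsilon=0$ there is an optimal map. If the isotropic measure has the smaller or equal dimension, this map gives the only optimal plan up to symmetries.

**3. Closed forms.** We compute the distance and the map in the two families named in the abstract. To our knowledge, exact values between Gaussians were previously available only for proportional spectra.

The case of two anisotropic Gaussians is not settled here.

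**Paper organization.** Section 2 sets up the problem. Sections 3, 4 and 5 present the three results, and Section 6 concludes. Appendix A contains the full proofs, and Appendix B collects auxiliary results.

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. The cone of positive semidefinite $m\times m$ matrices is $\mathbb S^m_+$, and $\mathbb S_+(\mathcal E)$ is the cone of positive semidefinite matrices with range in a subspace $\mathcal E$. The matrix $P_k$ projects onto the first $k$ coordinates, and $y_{[k]}=(y_1,\dots,y_k)$. For $H\succ0$ we set $|u|_H^2=\langle u,Hu\rangle$ for vectors and $|\omega|_H^2=\operatorname{tr}(\omega^\top H\omega)$ for matrices. Finally, $\Xi\preceq_{\rm cx}\Xi'$ means $\mathbb E\varphi(\Xi)\le\mathbb E\varphi(\Xi')$ for all convex $\varphi$. It suffices to test smooth convex $\varphi$ with bounded first and second derivatives.

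## 2 Preliminaries

### 2.1 Entropic Gromov-Wasserstein with squared distances

Let $\mu$ on $\mathbb R^m$ and $\nu$ on $\mathbb R^n$ have finite fourth moments. For $\varepsilon\ge0$, define
$$\mathsf{GW}_\varepsilon(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\mathbb E_{\pi\otimes\pi}\big(|X-X'|^2-|Y-Y'|^2\big)^2+\varepsilon\,\mathrm{KL}(\pi\|\mu\otimes\nu).\tag{1}$$
The last term is absent when $\varepsilon=0$. The problem is translation invariant, so we assume throughout that both measures are centered.

For $M\in\mathbb R^{m\times n}$, put $c_M(x,y)=4|x|^2|y|^2+x^\top My$ and
$$\mathsf T(M)=\max_{\pi\in\Pi(\mu,\nu)}\big\{\mathbb E_\pi c_M-\varepsilon\,\mathrm{KL}(\pi\|\mu\otimes\nu)\big\},\qquad \mathcal G(M)=\mathsf T(M)-\frac{\|M\|^2}{32}.$$
The extrema are attained by weak compactness and uniform integrability. The function $\mathsf T$ is convex and Lipschitz. Write $K_\pi=\mathbb E_\pi XY^\top$ and
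$$C_{\mu\nu}=\mathbb E|X-X'|^4+\mathbb E|Y-Y'|^4-4\,\mathbb E|X|^2\,\mathbb E|Y|^2 .$$

**Lemma 2.1 (Variational form; Zhang et al., 2024).** *We have $\mathsf{GW}_\varepsilon=C_{\mu\nu}-\max\mathcal G$. A plan $\pi$ is optimal if and only if it attains $\mathsf T(M)$ for a maximizer $M$ of $\mathcal G$. In that case $M=16K_\pi$.*

*Proof.* Expanding the square, the objective in (1) equals $C_{\mu\nu}-\mathcal J(\pi)$, where $\mathcal J(\pi)=4\mathbb E_\pi|X|^2|Y|^2+8\|K_\pi\|^2-\varepsilon\mathrm{KL}$. Now maximize over $(\pi,M)$ in the identity
$$\mathbb E_\pi c_M-\varepsilon\mathrm{KL}-\tfrac1{32}\|M\|^2=\mathcal J(\pi)-\tfrac1{32}\|M-16K_\pi\|^2.\qquad\square\tag{2}$$

For $\varepsilon>0$, strict convexity of KL gives a unique plan $\pi_M$ attaining $\mathsf T(M)$. The standard iteration of Peyré et al. (2016) is $\pi\mapsto\pi_{16K_\pi}$.

### 2.2 Admissible measures

**Definition 2.2.** A measure $\mu$ is *admissible* if it is a weak limit, with convergence of fourth moments, of probability densities $e^{-v(|x|^2/2)}$ with $v:\mathbb R\to\mathbb R$ convex and Lipschitz.

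Affine $v$ gives isotropic Gaussians. Up to additive constants, the choices $v(s)=j(s-s_0)^+$ and $v(s)=j|s-s_0|$ give uniform measures on balls and spheres as $j\to\infty$.

An admissible $\mu$ is rotation invariant, so $\mathsf T(M)$ depends only on the Gram matrix of $M$. We write $\mathsf T(M)=F(M^\top M)$.

## 3 Entropic Gromov-Wasserstein between an isotropic and an arbitrary distribution

Although $\mathsf T$ is convex in $M$, it is concave in $M^\top M$.

**Theorem 3.1 (GW is a convex program).** *Let $\mu$ be admissible, let $\nu$ be arbitrary, and let $\varepsilon\ge0$. Then $F$ is concave on $\mathbb S_+(\mathcal E)$ for every subspace $\mathcal E\subset\mathbb R^n$ with $\dim\mathcal E\le m$. If $n\le m$, the following hold.*

*(a) The distance is given by the concave maximization*
$$\mathsf{GW}_\varepsilon(\mu,\nu)=C_{\mu\nu}-\max_{\Gamma\in\mathbb S^n_+}\big\{F(\Gamma)-\tfrac1{32}\operatorname{tr}\Gamma\big\}.$$

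*(b) If $\varepsilon>0$, every plan of finite objective that locally minimizes (1) in the weak topology is a global minimizer.*

*(c) If $\varepsilon>0$, every fixed point $\pi$ of the standard iteration with $\operatorname{rank}K_\pi=n$ is a global minimizer.*

Concavity rules out symmetry breaking, which often leaves a single classical transport problem.

**Corollary 3.2 (Symmetric targets).** *Let $\mu$ be admissible and $n\le m$, and view $\mathbb R^n$ as a subspace of $\mathbb R^m$. Suppose that the orthogonal symmetries of $\nu$ act irreducibly on $\mathbb R^n$. Then $\mathcal G$ has a maximizer that is a nonnegative multiple of the inclusion. If moreover $\mu$ is uniform on the unit sphere, every $W_2$-optimal plan is optimal for $\mathsf{GW}_0$, and*
$$\mathsf{GW}_0(\mu,\nu)=C_{\mu\nu}-4\,\mathbb E|Y|^2-\frac8n\Big(\max_\pi\mathbb E_\pi\langle X,Y\rangle\Big)^2 .$$

**Remark 3.3.** The corollary covers uniform measures on regular polytopes and on their vertex sets. When $\nu$ is uniform on the unit sphere, it gives the equatorial coupling $Y=X_{[n]}/|X_{[n]}|$ of Arya et al. (2023). Concavity in a squared parameter has a precedent in the Parisi formula (Auffinger and Chen, 2016), proved by different methods.

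*Proof sketch of Theorem 3.1.* The full proof is in Appendix A.3. The function $c_M$ is linear in $(|x|^2,M^\top x)$. For a discrete target, entropy can be traded for Gumbel noise, as in matching theory (Galichon and Salanié, 2022). This reduces the theorem to the next statement.

**Proposition 3.4 (Concavity on the paraboloid).** *Let $X\sim\mu$ be admissible. Let $\gamma_1,\dots,\gamma_N$, with $N\ge0$, be independent standard Gumbel variables, independent of $X$. Set $Z=(|X|^2/2,\gamma_1,\dots,\gamma_N)$. For every probability measure $\lambda$ on $\mathbb R^{N+1+m}$ with finite second moment, the function*
$$\Phi(S)=\max\mathbb E\big\langle(Z,S^{1/2}X),\eta\big\rangle$$
*is concave on $\mathbb S_+^m$. The maximum is over couplings of $(Z,X)$ with $\eta\sim\lambda$.*

The difficulty is the coordinate $|X|^2/2$. It places the source on a paraboloid, so the source is not log-concave. We compensate with two auxiliary weights.

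Write $\xi=(z,x)\in\mathbb R^{N+1}\times\mathbb R^m=\mathbb R^d$. For a probability density $\rho_0(\xi)=e^{-V(z,|x|^2/2)}$ with $V$ smooth, define
$$W(z,s)=\int_0^\infty r\,e^{-V(z,s+r)}\,dr .$$
Let $\rho_2$ and $\rho_1$ be the values of $W$ and $-\partial_sW$ at $(z,|x|^2/2)$. The value of $\partial_s^2W$ there is $\rho_0$. We call $\rho_0$ *regular* if, for some $\kappa,c>0$:

- **(R1)** $W$ is smooth and $e^{\kappa|z|^2/2}W$ is log-concave.
- **(R2)** The ratios $\rho_1/\rho_0$ and $\rho_2/\rho_1$ are bounded, and $\rho_1\le\kappa\rho_2$.
- **(R3)** $\partial_sV$ is bounded, and $\int(1+|\xi|^2+|\nabla\log\rho_0|^2)e^{2c|x|^2}\rho_0<\infty$.

**Lemma 3.5 (Weighted estimate).** *Let $\rho_0$ be regular. Let $\Psi$ be smooth and convex, with $\nabla\Psi$ a diffeomorphism of $\mathbb R^d$. Put $H=\nabla^2\Psi$, and assume $\int(1+|x|^2)\operatorname{tr}H\,\rho_0<\infty$. For every symmetric matrix $\delta$ supported on the $x$-block,*
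$$\inf_{f\in C_c^\infty}\int|H\delta\xi-\nabla f|^2_{H^{-1}}\,\rho_0\le\int\operatorname{tr}(\delta H\delta)\,\rho_1 .$$

The proof, in Appendix A.1, is a real-variable form of the $L^2$ method of Hörmander (1965) and Demailly (1982), applied to two-forms. The use of an auxiliary weight in the Bochner identity follows Siu (1982) and Berndtsson (1996).

## 4 Entropic Gromov-Wasserstein between Gaussians

By rotation invariance we may take
$$\mu=\mathcal N(0,a\,\mathrm{Id}_m),\qquad \nu=\mathcal N(0,\Sigma_\nu),\qquad\Sigma_\nu=\operatorname{diag}(b_1,\dots,b_n),\tag{3}$$
with $a>0$ and $b_1\ge\dots\ge b_n>0$. The dimensions are now arbitrary.

**Theorem 4.1 (Principal axes and optimal maps).** *Let $\mu,\nu$ be as in (3), and let $k=\min(m,n)$.*

*(a) For every $\varepsilon\ge0$, some optimal plan has a diagonal cross-covariance with nonnegative entries. Moreover,*
$$\mathsf{GW}_\varepsilon(\mu,\nu)=C_{\mu\nu}-\max_{t\in[0,\infty)^k}\Big\{F\big(\operatorname{diag}(t_1,\dots,t_k,0,\dots,0)\big)-\tfrac1{32}\sum_i t_i\Big\},$$
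*and the maximand is concave.*

*(b) For $\varepsilon=0$, such a plan is induced by a map from the space of larger dimension. If $m=n$, it is induced by a map in both directions.*

*(c) For $\varepsilon=0$ and $m\le n$, the optimal plan is unique up to orthogonal maps preserving $\mu$ and $\nu$.*

*Proof sketch.* The full proof is in Appendix A.5. When $n\le m$, we average a maximizer over the sign symmetries of $\nu$. When $n>m$, the constraint $\operatorname{rank}\Gamma\le m$ is not convex, and the following lemma removes it. Uniqueness comes from the equality cases of two convex-order comparisons.

**Lemma 4.2 (Reduction to the principal subspace).** *Let $Y\sim\nu$ be as in (3), and let $m\le n$. For every $M\in\mathbb R^{m\times n}$ there is a matrix $M'$ whose last $n-m$ columns vanish, such that*
$$MM^\top=M'M'^\top,\qquad MP_jM^\top\preceq M'P_jM'^\top\ \text{ for all } j,\qquad(|Y|^2,MY)\preceq_{\rm cx}(|Y|^2,M'Y).$$
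*Consequently $\mathcal G(M)\le\mathcal G(M')$ for every $\varepsilon\ge0$ and every $\mu$ on $\mathbb R^m$, isotropic or not.*

## 5 Closed-form solutions

Assume in (3) that $m\le n$ and $b_1=\dots=b_m=:b$. This covers every pair of isotropic Gaussians. It also covers every pair with $m=1$.

For $Y\sim\nu$, $c\ge0$ and $t>0$, set
$$R=\frac{|Y_{[m]}|}{\sqrt b},\qquad U_t=\frac{t|Y|^2}{b}+cR .$$
Define $q_t$ by $\mathbb P(U_t>q_t)=\mathbb P(R>t)$, and let
$$\Lambda(c)=\int_0^\infty\mathbb E\big[U_t\mathbf 1_{\{U_t>q_t\}}\big]\,dt .$$

**Theorem 5.1 (GW has a closed form).** *In this setting,*
$$\mathsf{GW}_0(\mu,\nu)=4m(m+2)a^2+4(\operatorname{tr}\Sigma_\nu)^2+8\operatorname{tr}(\Sigma_\nu^2)-4ma\operatorname{tr}\Sigma_\nu-ab\max_{c\ge0}\big\{8\Lambda(c)-2mc^2\big\}.$$
*The maximand is concave in $c^2$. At the maximizing $c$, the map*
$$X=\sqrt a\;\tau\;\frac{Y_{[m]}}{|Y_{[m]}|},\qquad\tau=\sup\{t>0:U_t>q_t\},$$
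*induces the optimal plan, which is unique up to the symmetries in Theorem 4.1(c).*

**Remark 5.2.** The map keeps the direction of the principal projection. It chooses the radius from both $|Y_{[m]}|$ and $|Y|$. When $n=m$, we get $\tau=R$ and $c=2$. The value is then $4m(m+2)(a-b)^2$, in agreement with Delon et al. (2022).

*Proof sketch.* The full proof is in Appendix A.6. Concavity and symmetry leave a transport problem with the one-dimensional target $|X|$. We show that it is nested in the sense of Chiappori et al. (2017), so it can be solved one level set at a time.

## 6 Conclusion

One admissible marginal of sufficient dimension makes the GW problem convex, whatever the other marginal and the regularization. For Gaussians, one of them isotropic, this yields principal-axis alignment, optimal maps and exact values. For two anisotropic Gaussians, Lemma 4.2 identifies the relevant subspace, but we do not know whether the axes within it are always aligned. We also leave open uniqueness when $m>n$ and $\nu$ is anisotropic.

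# Supplementary Materials

## A Proofs of the main results

The quoted facts (F1)–(F5) are stated in Appendix B. Throughout, $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near the origin.

### A.1 Proof of Lemma 3.5

For an antisymmetric matrix field $\omega$, define
$$(\mathsf D\omega)_i=\frac1{\rho_0}\sum_a\partial_a(\rho_1\omega_{ia}),\qquad(\mathsf C\omega)_{abc}=\sum_{\rm cyclic}\partial_c(H\omega+\omega H)_{ab}.$$
The terms of $\mathsf C\omega$ containing third derivatives of $\Psi$ cancel by symmetry. At a given point, choose orthonormal coordinates with $H=\operatorname{diag}(h_1,\dots,h_d)$. Then $(\mathsf C\omega)_{abc}=\sum_{\rm cyclic}(h_a+h_b)\partial_c\omega_{ab}$, and we set
$$|\mathsf C\omega|_*^2=\sum_{a<b<c}\frac{(\mathsf C\omega)_{abc}^2}{2(h_a+h_b+h_c)} .$$
This does not depend on the choice of eigenbasis.

**Step 1: an inequality for the Hessian.** We claim that
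$$\mathcal Q:=\sum_{i,j,a,b}H_{ij}\,\partial_b\omega_{ia}\,\partial_a\omega_{jb}\ge-|\mathsf C\omega|_*^2.\tag{4}$$
Work in an eigenbasis. Terms with $i\in\{a,b\}$ vanish, and terms with $a=b$ are nonnegative. The remaining terms split into triples of distinct indices.

For the triple $\{1,2,3\}$, put $p_1=\partial_1\omega_{23}$, $p_2=\partial_2\omega_{31}$ and $p_3=\partial_3\omega_{12}$. This triple contributes $-2e$, where $e=h_1p_2p_3+h_2p_3p_1+h_3p_1p_2$. The polynomial
$$\sum_{\rm cyclic}h_1(t-p_2)(t-p_3)=(h_1+h_2+h_3)t^2-(\mathsf C\omega)_{123}\,t+e$$
is nonpositive at the median of $p_1,p_2,p_3$. Its discriminant is therefore nonnegative, which gives (4).

**Step 2: an inequality for the weights.** We claim that for $p\in\mathbb R$ and $q=(q_z,q_x)\in\mathbb R^d$,
$$\rho_2p^2+2p\langle\nabla\rho_2,q\rangle+\nabla^2\rho_2(q,q)\le\frac{(\rho_1p+\langle\nabla\rho_1,q\rangle)^2}{\rho_0}-\rho_1|q|^2.\tag{5}$$
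At the point $(z,|x|^2/2)$, consider the following quadratic form in $(p,\hat q)$, where $\hat q=(q_z,q_s)$:
$$\begin{aligned}B(p,\hat q)&=Wp^2+2p\langle\nabla W,\hat q\rangle+\nabla^2W(\hat q,\hat q)+\kappa W|q_z|^2\\&=W\big(p+\langle\nabla\log W,\hat q\rangle\big)^2+W\big(\nabla^2\log W(\hat q,\hat q)+\kappa|q_z|^2\big).\end{aligned}$$
By (R1), $B$ is nonpositive on a hyperplane. For the unit vector $e_s$ in the $s$-direction, $B(e_s)=\rho_0>0$. Hence every line $u+te_s$ meets that hyperplane, and the discriminant gives $B(u)B(e_s)\le B(u,e_s)^2$.

Take $u=(p,q_z,\langle x,q_x\rangle)$. By the chain rule, $B(u,e_s)=-(\rho_1p+\langle\nabla\rho_1,q\rangle)$. The left side of (5) equals $B(u)-\kappa\rho_2|q_z|^2-\rho_1|q_x|^2$. Since $\kappa\rho_2\ge\rho_1$, (5) follows.

**Step 3: the a priori estimate.** Let $\omega\in C_c^\infty$. Summing over repeated indices, put
$$w_i=\partial_a\omega_{ia},\quad T_{ab}=H_{ij}\omega_{ia}\omega_{jb},\quad A_a=H_{ij}\omega_{ia}w_j,\quad A'_a=H_{ij}(\partial_b\omega_{ia})\omega_{jb}.$$
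The tensor $\partial_aH_{ij}$ is fully symmetric and $\omega$ is antisymmetric. So derivatives of $H$ drop out of the identities
$$\partial_bT_{ab}=A_a+A'_a,\qquad\partial_aA_a=|w|_H^2+H_{ij}\omega_{ia}\partial_aw_j,\qquad\partial_aA'_a=\mathcal Q+H_{ij}\omega_{ia}\partial_aw_j .$$
Therefore $\mathcal Q=|w|_H^2-2\partial_aA_a+\partial_a\partial_bT_{ab}$. Integrating by parts,
$$\int\rho_2\mathcal Q=\int H_{ij}\big(\rho_2w_iw_j+2w_j\omega_{ia}\partial_a\rho_2+\omega_{ia}\omega_{jb}\partial_a\partial_b\rho_2\big).$$
At each point, apply (5) with $p=(H^{1/2}w)_i$ and $q$ the $i$-th row of $H^{1/2}\omega$, and sum over $i$. The integrand on the right is at most $\rho_0|\mathsf D\omega|_H^2-\rho_1|\omega|_H^2$. With (4), we obtain
$$\int\rho_1|\omega|_H^2\le\int\rho_0|\mathsf D\omega|_H^2+\int\rho_2|\mathsf C\omega|_*^2.\tag{6}$$

Let $\mathcal H$ be the Hilbert space of antisymmetric fields with $\|\omega\|_{\mathcal H}^2=\int\rho_1|\omega|_H^2$. Let $\mathcal K$ be the closed subspace on which $\mathsf C\omega=0$ in distributions. We claim that
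$$\|\omega\|_{\mathcal H}^2\le\int\rho_0|\mathsf D\omega|_H^2\qquad\text{if }\omega\in\mathcal K\text{ and }\mathsf D\omega\in C_c^\infty.\tag{7}$$
By (F4), inequality (6) holds for $\chi_R\omega$. We have $\mathsf D(\chi_R\omega)=\chi_R\mathsf D\omega+(\rho_1/\rho_0)\,\omega\nabla\chi_R$. In an eigenbasis, $\mathsf C(\chi_R\omega)_{abc}=\sum_{\rm cyclic}(h_a+h_b)\omega_{ab}\partial_c\chi_R$. Since $|\omega|_H^2=\sum_{a<b}(h_a+h_b)\omega_{ab}^2$, (R2) gives
$$\rho_0\big|(\rho_1/\rho_0)\,\omega\nabla\chi_R\big|_H^2+\rho_2|\mathsf C(\chi_R\omega)|_*^2\le CR^{-2}\rho_1|\omega|_H^2 .$$
Letting $R\to\infty$ proves (7).

**Step 4: duality.** For a smooth vector field $\alpha$, let $\theta_\alpha$ be the antisymmetric solution of $(H\theta+\theta H)_{ab}=\partial_a\alpha_b-\partial_b\alpha_a$. Then $\mathsf C\theta_\alpha=0$, and
$$\int\rho_1\operatorname{tr}(\omega^\top H\theta_\alpha)=\int\rho_1\sum_{a,b}\omega_{ab}\partial_a\alpha_b=\int\rho_0\langle\alpha,\mathsf D\omega\rangle.\tag{8}$$
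This holds when $\omega\in C_c^\infty$. It also holds in the sense of distributions when $\alpha\in C_c^\infty$ and $\omega\in\mathcal H$.

Given $\omega\in C_c^\infty$, let $\omega'$ be its orthogonal projection onto $\mathcal K$. The difference $\omega-\omega'$ is orthogonal to $\theta_\alpha$ for all $\alpha\in C_c^\infty$. So $\mathsf D\omega'=\mathsf D\omega$ by (8).

Now take $\alpha=H\delta\xi$. In an eigenbasis, $(\theta_\alpha)_{ab}=\frac{h_b-h_a}{h_a+h_b}\delta_{ab}$. Hence $\theta_\alpha\in\mathcal K$ and $\|\theta_\alpha\|^2_{\mathcal H}\le I:=\int\rho_1\operatorname{tr}(\delta H\delta)$. By (8) and (7),
$$\Big|\int\rho_0\langle\alpha,\mathsf D\omega\rangle\Big|^2=\langle\theta_\alpha,\omega'\rangle_{\mathcal H}^2\le I\int\rho_0|\mathsf D\omega|_H^2 .$$
The Riesz theorem gives a field $u$ with $\int\rho_0|u|_H^2\le I$ and $\int\rho_0\langle\alpha-Hu,\mathsf D\omega\rangle=0$ for all $\omega\in C_c^\infty$. Thus $\alpha-Hu$ is curl-free, and it equals $\nabla g$ for some $g\in H^1_{\rm loc}$. We conclude that $\int\rho_0|\alpha-\nabla g|^2_{H^{-1}}\le I$.

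**Step 5: approximation.** By hypothesis $\int\rho_0|\alpha|^2_{H^{-1}}<\infty$, so the same holds for $\nabla g$. It remains to approximate $g$ by test functions in this seminorm.

By truncation we may assume that $g$ is bounded. The function $\chi_R\circ\nabla\Psi$ has compact support, and $|\nabla(\chi_R\circ\nabla\Psi)|^2_{H^{-1}}\le CR^{-2}\operatorname{tr}H$. Hence $(\chi_R\circ\nabla\Psi)g\to g$ in the seminorm. Mollifying finishes the proof. $\square$

### A.2 Proof of Proposition 3.4

**Reduction to a regular density.** The value $\Phi(S)$ is continuous in $S$. It is also $W_2$-continuous in $\lambda$ and in the law of $(Z,X)$. So we may assume that $\mu$ has a density $e^{-v(|x|^2/2)}$, and we may add a small independent Laplace noise to the first coordinate $z_0$ of $Z$. With $s=|x|^2/2$, the density of $(Z,X)$ is then proportional to
$$\exp\Big(-V_0(z_0,s)-\sum_{i\ge1}(z_i+e^{-z_i})\Big),\qquad V_0(z_0,s)=v(s)+|z_0-s|/h .$$

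The function $V_0$ is convex and Lipschitz. Fix $L$ larger than its Lipschitz constant. Let $V_j$ be the mollification of $\max\{V_0,\,L(|z_0|+s)-j\}$ by an even kernel of radius $1/j$, and set
$$V=V_j(z_0,s)+\sum_{i\ge1}(z_i+e^{-z_i})+\frac{|z|^2}{2j}+\text{const}.$$
We have $V_j\ge V_0$ and $V_j\to V_0$ pointwise. By dominated convergence, the corresponding laws converge in $W_2$. It therefore suffices to treat a fixed $j$.

Condition (R1) holds with $\kappa=1/j$ by (F3). Condition (R3) holds because $V_j$ is Lipschitz and $V_j\ge L(|z_0|+s)-j$.

On $\{s\ge0\}$ we have $\partial_sV=L$ whenever $|z_0|+s$ is large. So $\rho_1/\rho_0$ and $\rho_2/\rho_1$ are positive continuous functions of $(z_0,s)$ that equal $1/L$ outside a compact set. In particular they are bounded above and below.

Finally, multiply $Z$ by a small constant and divide the corresponding coordinates of $\eta$ by it. This preserves $\Phi$, (R3) and the bounds on the ratios, and makes $\kappa$ as large as we wish. So (R2) holds too. After a Gaussian convolution, we may also assume that $\lambda$ has a smooth positive density.

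**Second variation.** A continuous function of one variable is concave if its upper symmetric second derivative is everywhere nonpositive. We check this at each $S_0\succ0$ in each symmetric direction.

By rotation invariance in $x$, the map $S\mapsto\Phi(S_0^{1/2}SS_0^{1/2})$ is the function $\Phi$ associated with an invertible linear image of $\lambda$. So we may take $S_0=\mathrm{Id}$.

Let $\nabla\Psi$ be the Brenier map from $\rho_0$ to $\lambda$. It is a smooth diffeomorphism by (F1). Integrate $\int\chi_R(\Delta\Psi)e^{c|x|^2}\rho_0$ by parts, and use $\nabla\Psi\in L^2(\rho_0)$, (R3) and Cauchy-Schwarz. Letting $R\to\infty$ gives
$$\int\operatorname{tr}H\;e^{c|x|^2}\rho_0<\infty.\tag{9}$$

Fix a symmetric $\delta$ supported on the $x$-block, and fix $f\in C_c^\infty$. Put $L_t=(\mathrm{Id}+2t\delta)^{1/2}=\mathrm{Id}+t\delta-\frac{t^2}2\delta^2+O(t^3)$. Young's inequality gives
$$\Phi(\mathrm{Id}+2t\delta)\le\int(\Psi-tf)(L_t\xi)\,\rho_0+\int(\Psi-tf)^*(\nabla\Psi(\xi))\,\rho_0,\tag{10}$$
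with equality at $t=0$.

For small $t$, the function $\Psi-tf$ is convex. The implicit function theorem gives, uniformly in $\xi$,
$$(\Psi-tf)^*(\nabla\Psi)=\Psi^*(\nabla\Psi)+tf+\tfrac{t^2}2|\nabla f|_{H^{-1}}^2+O(t^3).$$
The error vanishes outside the support of $f$. The first integral in (10) equals
$$\int\Big[\Psi+t\big(\langle\nabla\Psi,\delta\xi\rangle-f\big)+\tfrac{t^2}2\big(|\delta\xi|_H^2-\langle\nabla\Psi,\delta^2\xi\rangle-2\langle\nabla f,\delta\xi\rangle\big)\Big]\rho_0+o(t^2).$$
To justify this, use Taylor's formula with integral remainder and change variables by $L_t$ in the remainder. Since $\partial_sV$ is bounded, $\rho_0(L_t^{-1}\xi)\le e^{C|t||x|^2}\rho_0(\xi)$. Dominated convergence then applies by (9) and (R3).

Since $\nabla_x\rho_1=-x\rho_0$, integration by parts gives $\int\langle\nabla\Psi,\delta^2\xi\rangle\rho_0=\int\operatorname{tr}(\delta H\delta)\rho_1$. Adding (10) at $t$ and $-t$, we find
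$$\limsup_{t\to0}\frac{\Phi(\mathrm{Id}+2t\delta)+\Phi(\mathrm{Id}-2t\delta)-2\Phi(\mathrm{Id})}{t^2}\le\int|H\delta\xi-\nabla f|_{H^{-1}}^2\rho_0-\int\operatorname{tr}(\delta H\delta)\rho_1 .$$
By Lemma 3.5, the infimum of the right side over $f$ is nonpositive. $\square$

### A.3 Proofs of Theorem 3.1 and Corollary 3.2

**Concavity.** Let $J:\mathbb R^n\to\mathbb R^m$ be isometric on $\mathcal E$ and zero on $\mathcal E^\perp$. For $\Gamma\in\mathbb S_+(\mathcal E)$ we have $F(\Gamma)=\mathsf T(S^{1/2}J)$ with $S=J\Gamma J^\top$. So it suffices to prove concavity in $S$. By Lemma B.1, we may replace $\mathsf T$ by a function of the form (13).

Standard Gumbel variables satisfy
$$\mathbb E\max_i(u_i+\varepsilon'\gamma_i)=\varepsilon'\log\sum_ie^{u_i/\varepsilon'}+\varepsilon'\,\mathbb E\gamma_1 .$$
Shift $\psi_i$ by $\varepsilon'\log p_i$. Up to an additive constant, (13) at $M=S^{1/2}J$ becomes
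$$\inf_\psi\Big\{\mathbb E\max_i\big(\beta_i|X|^2/2+\varepsilon'\gamma_i+\langle S^{1/2}X,Jy_i\rangle-\psi_i\big)+\sum_ip_i\psi_i\Big\}.$$
By Kantorovich duality, this is $\Phi(S)$ for the measure $\lambda$ with mass $p_i$ at $(\beta_i,\varepsilon'e_i,Jy_i)$. Proposition 3.4 gives concavity, and Lemma 2.1 gives (a).

**Parts (b) and (c).** By compactness and uniqueness, $M\mapsto\pi_M$ is weakly continuous. So $K_{\pi_M}$ is a continuous selection of subgradients of $\mathsf T$, and $\nabla\mathsf T(M)=K_{\pi_M}$. Given $\pi$, set $M=16K_\pi$ and write $M=U\Gamma^{1/2}$ with $U^\top U=\mathrm{Id}_n$. The concave maximand in (a) is $\Gamma'\mapsto\mathcal G(U\Gamma'^{1/2})$.

Suppose that $\pi$ is a local minimizer. The left side of (2) is concave in the plan, is at most $\mathcal J$, and equals $\mathcal J$ at $\pi$. If $\pi\ne\pi_M$, moving toward $\pi_M$ would strictly increase $\mathcal J$. So $\pi=\pi_M$. For $M'$ near $M$ we then have
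$$\mathcal G(M')\le\mathcal J(\pi_{M'})\le\mathcal J(\pi)=\mathcal G(M).$$
Thus $\Gamma$ is a local maximizer of a concave function, hence a global one.

In case (c), we have $\pi=\pi_M$, $\nabla\mathcal G(M)=0$ and $\Gamma\succ0$. So $\Gamma$ is a critical point of a concave function, hence a global maximizer. In both cases Lemma 2.1 shows that $\pi$ is optimal.

**The corollary.** The function $F$ is invariant under conjugation by the symmetries of $\nu$. Averaging a maximizer over this compact group gives an invariant maximizer. By irreducibility it is scalar.

For the unit sphere, the term $4|x|^2|y|^2$ does not depend on $x$. At $\ell\ge0$ times the inclusion, $\mathsf T$ is therefore attained by every $W_2$-optimal plan. Its value is $4\mathbb E|Y|^2+\ell w$, where $w=\max_\pi\mathbb E_\pi\langle X,Y\rangle$. Finally, $\max_\ell(\ell w-n\ell^2/32)=8w^2/n$. $\square$

### A.4 Proof of Lemma 4.2

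Write $M=[A\ \ B]$ with $A$ square. By approximation and compactness, we may assume that $A$ is invertible. For $t\in[0,1]$, let $G_t$ be the upper triangular matrix with positive diagonal such that
$$AG_tG_t^\top A^\top=MM^\top-(1-t)^2BB^\top .$$
Set $M_t=[AG_t\ \ (1-t)B]$ and $M'=M_1$. This path is smooth, starts at $M$, and keeps $M_tM_t^\top$ constant.

We claim that $M_tP_jM_t^\top$ is nondecreasing for each $j$. For $j\ge m$, it equals $MM^\top-(1-t)^2M(\mathrm{Id}-P_j)M^\top$. For $j<m$ and $s<t$, the matrix $G=G_t^{-1}G_s$ is an upper triangular contraction. Hence $GP_j=P_jGP_j$ and $GP_jG^\top\preceq P_j$. This gives $G_sP_jG_s^\top\preceq G_tP_jG_t^\top$, as claimed.

Next, let $g(s,y)$ be smooth and bounded with bounded gradient. Apply Gaussian integration by parts in $y_i$ to the function $\int_0^\infty e^{-r/b_i}g(|y|^2/2+r,y)\,dr$, and then integrate by parts in $r$. The result is
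$$\mathbb E\big[Y_i\,g(|Y|^2/2,Y)\big]=\int_0^\infty e^{-r/b_i}\,\mathbb E\big[(\partial_{y_i}g)(|Y|^2/2+r,Y)\big]\,dr .$$
For smooth convex $\varphi(s,u)$ with bounded first and second derivatives, it follows that
$$\frac d{dt}\mathbb E\varphi\big(\tfrac{|Y|^2}2,M_tY\big)=\frac12\int_0^\infty\operatorname{tr}\Big(\mathbb E\nabla_u^2\varphi\big(\tfrac{|Y|^2}2+r,M_tY\big)\ \frac d{dt}\big(M_te^{-r\Sigma_\nu^{-1}}M_t^\top\big)\Big)dr .$$
The matrix $e^{-r\Sigma_\nu^{-1}}$ is a nonnegative combination of the $P_j$. So the derivative is nonnegative, which proves the convex-order relation.

Finally, apply Lemma B.1 with the two marginals exchanged. It writes $\mathsf T(M)$ as a limit of infima of expectations of convex functions of $(|Y|^2,MY)$. Hence $\mathsf T(M)\le\mathsf T(M')$. Since $\|M\|=\|M'\|$, we get $\mathcal G(M)\le\mathcal G(M')$. $\square$

### A.5 Proof of Theorem 4.1

**(a)** We may restrict to $\Gamma\in\mathbb S_+(\mathcal E)$ with $\mathcal E=\operatorname{span}(e_1,\dots,e_k)$. This is automatic if $n\le m$, and follows from Lemma 4.2 otherwise. By Theorem 3.1, the objective is concave on this cone. It is also invariant under sign changes of coordinates. Averaging gives a diagonal maximizer $\Gamma$, and hence a diagonal maximizer $M$ of $\mathcal G$ with entries $d_1,\dots,d_k\ge0$. Now apply Lemma 2.1.

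**(b)** Let $(X,Y)$ attain $\mathsf T(M)$ for such an $M$. Take independent uniform signs $\varsigma_i$, and replace $X_i$ and $Y_i$ by $\varsigma_i|X_i|$ and $\varsigma_i|Y_i|$. This preserves the marginals and the norms. The new cross-covariance is diagonal, with entries $\mathbb E|X_iY_i|>0$. Optimality forces $\mathbb EX_iY_i=\mathbb E|X_iY_i|$. So $d_i>0$ and $X_iY_i>0$ almost surely, for all $i\le k$.

Let $\phi,\psi$ be the potentials from (F2). They are convex because $c_M$ is convex in each variable. They are finite almost everywhere, hence finite everywhere and differentiable almost everywhere. Almost surely,
$$\nabla\phi(X)=8|Y|^2X+MY,\qquad\nabla\psi(Y)=8|X|^2Y+M^\top X.\tag{11}$$

Suppose $m\le n$. Then $|\partial_i\psi(y)|=8|x|^2|y_i|+d_i|x_i|$ for all $i\le m$. If two solutions $x,x'$ had $|x|>|x'|$, we would get $|x_i|<|x_i'|$ for all $i$, which is impossible. So $|x|$ is determined by $y$, and then so is each $x_i$, since its sign is that of $y_i$. All plans attaining $\mathsf T(M)$ therefore lie on one graph, and there is exactly one such plan. The case $m\ge n$ is symmetric.

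**(c)** We first record a consequence of Proposition 3.4 with $N=0$. Let $X_0,X_1,X\sim\mu$, with $X_0$ and $X_1$ coupled arbitrarily. Let $S=t_0S_0+t_1S_1$ be a convex combination in $\mathbb S^m_+$. Then
$$\Xi:=\sum_it_i\big(|X_i|^2/2,\;S_i^{1/2}X_i\big)\preceq_{\rm cx}\big(|X|^2/2,\;S^{1/2}X\big).\tag{12}$$
Indeed, for a test function $\varphi$, let $\lambda$ be the law of $\eta=\nabla\varphi(\Xi)$. Then
$$\mathbb E\varphi(\Xi)+\mathbb E\varphi^*(\eta)=\mathbb E\langle\Xi,\eta\rangle\le\sum_it_i\Phi(S_i)\le\Phi(S)\le\mathbb E\varphi(|X|^2/2,S^{1/2}X)+\mathbb E\varphi^*(\eta).$$

*Uniqueness within the principal subspace.* Let $\mathcal S$ be the convex set of $S\in\mathbb S^m_+$ such that $M_S=[S^{1/2}\ \ 0]$ maximizes $\mathcal G$. We show that every diagonal $S\in\mathcal S$ is an extreme point. By (b), such an $S$ is positive definite.

Suppose $S=t_0S_0+t_1S_1$ with $S_i\in\mathcal S$ and $t_i>0$. Since the trace is linear, $\mathsf T(M_S)=\sum_it_i\mathsf T(M_{S_i})$. Glue plans $(X_i,Y)$ attaining $\mathsf T(M_{S_i})$ along $Y$. By (12) and (F5), there is $X\sim\mu$ with
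$$\mathbb E\big[(|X|^2/2,S^{1/2}X)\,\big|\,X_0,X_1,Y\big]=\Xi .$$
Then $(X,Y)$ attains $\mathsf T(M_S)$. By (b), $X$ is a function of $Y$, so $(|X|^2/2,S^{1/2}X)=\Xi$. With $g=S^{-1/2}X$, this gives
$$\sum_it_i\big|X_i-S_i^{1/2}g\big|^2=|X|^2-2\langle g,S^{1/2}X\rangle+\langle g,Sg\rangle=0 .$$
Comparing covariances in $X_i=S_i^{1/2}S^{-1/2}X$ yields $S_i=S$. So $S$ is extreme.

Now take a diagonal $S^*\in\mathcal S$ and any $S'\in\mathcal S$. The average of $S^*$ and all sign conjugates of $S'$ is diagonal, hence extreme. Therefore $\mathcal S=\{S^*\}$.

*Uniqueness of the subspace.* Let $M$ be any maximizer of $\mathcal G$, and let $(X,Y)$ attain $\mathsf T(M)$. The matrix $M'$ from Lemma 4.2 is also a maximizer. After a rotation of $X$, we may assume $M'=M_{S^*}$. By (F5), there is $Y'\sim\nu$ with
$$\mathbb E\big[(|Y'|^2,M'Y')\,\big|\,X,Y\big]=(|Y|^2,MY).$$
The variables $|Y'|^2$ and $|Y|^2$ have the same variance, so they are equal almost surely. The pair $(X,Y')$ attains $\mathsf T(M')$. By (11), $M'Y'=\nabla\phi(X)-8|Y|^2X$ is a function of $(X,Y)$. Hence $M'Y'=MY$, and $M\Sigma_\nu M^\top=M'\Sigma_\nu M'^\top$.

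Write $\Sigma_\nu=\sum_j(b_j-b_{j+1})P_j$ with $b_{n+1}=0$. The inequalities in Lemma 4.2 force $MP_jM^\top=M'P_jM'^\top$ whenever $b_j>b_{j+1}$. So $MPM^\top=M'PM'^\top$ for every eigenprojection $P$ of $\Sigma_\nu$. It follows that $M=M'O$ for an orthogonal $O$ commuting with $\Sigma_\nu$. Thus $(X,OY)$ has the law of the unique plan attaining $\mathsf T(M_{S^*})$. $\square$

### A.6 Proof of Theorem 5.1

In the proof of Theorem 4.1(a), we may now average over all rotations of $\mathcal E$. So it suffices to consider $M=8c\sqrt{ab}\,[\mathrm{Id}_m\ \ 0]$ with $c\ge0$. Here $\|M\|^2/32=2mc^2ab$, and $\mathcal G$ is concave in $c^2$. We show that $\mathsf T(M)=8ab\,\Lambda(c)$.

**Upper bound.** Under any coupling, $\sigma=|X|/\sqrt a$ has the same $\chi_m$ law as $R$. By Cauchy-Schwarz,
$$c_M(X,Y)\le ab\big(4\sigma^2|Y|^2/b+8c\sigma R\big)=8ab\int_0^\infty U_t\mathbf 1_{\{\sigma>t\}}\,dt .$$
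Among events of probability $\mathbb P(R>t)$, the integral of $U_t$ is largest on $E_t=\{U_t>q_t\}$. Hence $\mathsf T(M)\le8ab\,\Lambda(c)$.

**Nestedness.** Write $|Y|^2/b=R^2+Q$, where $Q$ is independent of $R$. With $k_t=q_t/t$, we have $E_t=\{R^2+Q+cR/t>k_t\}$. These events decrease in $t$ provided that $k_t$ is nondecreasing, which we now prove.

Let $\mathsf P$ be the distribution function of $R$. Let $r\ge0$ solve $r^2+cr/t=(k_t-Q)^+$. By the definition of $k_t$, we have $\mathbb E\mathsf P(r)=\mathsf P(t)$.

Fix $\theta>1$. If $R^2+Q+cR/(\theta t)\le k_t$, then $(R/\theta)^2+c(R/\theta)/t\le k_t-Q$, so $R\le\theta r$. The map $u\mapsto\mathsf P(\theta\mathsf P^{-1}(u))$ is concave, because its derivative $\theta^m\exp(-(\theta^2-1)\mathsf P^{-1}(u)^2/2)$ decreases. Jensen's inequality gives
$$\mathbb P\big(R^2+Q+cR/(\theta t)\le k_t\big)\le\mathbb E\mathsf P(\theta r)\le\mathsf P(\theta t).$$
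The variable on the left has a continuous distribution function that is strictly increasing on $(0,\infty)$. Therefore $k_t\le k_{\theta t}$.

**Attainment.** By nestedness and continuity of $\mathsf P$, the event $\{\tau>t\}$ equals $E_t$ up to a null set. So $\tau$ has the $\chi_m$ law. It depends only on $(R,Q)$, and is thus independent of the uniform direction $Y_{[m]}/|Y_{[m]}|$. The stated map therefore pushes $\nu$ to $\mu$ and attains the upper bound.

Lemma 2.1 and the identity $\mathbb E|Y-Y'|^4=4(\operatorname{tr}\Sigma_\nu)^2+8\operatorname{tr}(\Sigma_\nu^2)$ give the formula. Theorem 4.1(c) gives uniqueness. $\square$

## B Auxiliary results

We use the following known facts.

**(F1)** Between smooth, everywhere positive probability densities on $\mathbb R^d$, the Brenier map is a smooth diffeomorphism of $\mathbb R^d$ (Cordero-Erausquin and Figalli, 2019, Theorem 1).

**(F2)** Let $c$ be continuous, with $|c(x,y)|\le u(x)+u'(y)$ for continuous integrable $u,u'$. Then Kantorovich duality holds for $\max_\pi\mathbb E_\pi c$. There are integrable potentials with $\phi=\sup_y(c-\psi)$ and $\psi=\sup_x(c-\phi)$, and every maximizing plan is concentrated on $\{\phi+\psi=c\}$ (Villani, 2009, Theorem 5.10).

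**(F3)** Marginals of log-concave functions are log-concave (Prékopa, 1973).

**(F4)** Let $\mathsf L$ be a first-order differential operator with smooth coefficients. If $\omega$ has compact support and $\omega,\mathsf L\omega\in L^2$, then its mollifications satisfy $\mathsf L\omega_j\to\mathsf L\omega$ in $L^2$ (Friedrichs' lemma; see Hörmander, 1965).

**(F5)** Let $\Xi\preceq_{\rm cx}\Xi'$ be integrable, with $\Xi$ measurable for a $\sigma$-field $\mathcal F$. On an extension of the probability space there is a copy of $\Xi'$ whose conditional expectation given $\mathcal F$ is $\Xi$ (Strassen, 1965).

**Lemma B.1 (Discretization).** *For any $\mu,\nu$ and $\varepsilon\ge0$, the function $\mathsf T$ is a pointwise limit of functions*
$$M\mapsto\inf_{\psi\in\mathbb R^N}\Big\{\varepsilon'\,\mathbb E\log\sum_{i=1}^Np_i\exp\frac{\beta_i|X|^2/2+X^\top My_i-\psi_i}{\varepsilon'}+\sum_{i=1}^Np_i\psi_i\Big\},\tag{13}$$
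*where $\varepsilon'>0$, $\beta_i\in\mathbb R$, $y_i\in\mathbb R^n$, and $p$ is a positive probability vector.*

*Proof.* Take increasing finite partitions of $\mathbb R^n$ that generate the Borel sets. Let $p_i$ be the masses of the non-null cells, and let $(\beta_i,y_i)$ be the conditional means of $(8|Y|^2,Y)$ on them. These conditional means converge in $L^2$. By Cauchy-Schwarz, substituting them in $c_M$ changes $\mathbb E_\pi c_M$ by $o(1)$, uniformly in $\pi$.

The modified gain depends on $Y$ only through its cell. Making $Y$ conditionally independent of $X$ given the cell does not increase KL. So we obtain an entropic transport problem with target $p$, in which $0\le\mathrm{KL}\le\log N$. Take $\varepsilon'=\varepsilon$ if $\varepsilon>0$. Otherwise choose $\varepsilon'>0$ with $\varepsilon'\log N\to0$.

The Gibbs variational principle bounds the value of this problem by (13). The infimum in (13) is attained, since the objective is coercive modulo constants. At a minimizer, the softmax weights define a coupling with second marginal $p$, and this coupling attains the bound. $\square$
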